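\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newcommand{\spn}{\operatorname{span}}
\newcommand{\cod}{\operatorname{codim}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Rd}{\mathcal R_d}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Dense-range restrictions and operator ranges]{Dense-range restrictions that avoid an operator range: necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47A05, 46B20, 46B26}
\keywords{Kato property, operator range, separable quotient, quasicomplement, weakly Lindel\"of determined space}

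\begin{document}

\begin{abstract}
Given an operator $T:E\to F$ between Banach spaces and an operator range $R\subset E$, we look for a closed subspace $X\subset E$ such that $X\cap R=\{0\}$ and $T(X)$ is dense in $T(E)$. For arbitrary $E$, we determine exactly when this can be done with $E/X$ separable and $X+R$ of infinite codimension. The criterion handles countably many operators and finitely many ranges at once, and both numbers are optimal. It contains the two main theorems of Jim\'enez-Sevilla, Lajara and Ruiz-Risue\~no. It also shows that the problem is solvable for every $T$ with the Kato property and every $R$ of infinite codimension if and only if $E^*$ is weak$^*$-separable and every infinite-dimensional quotient of $E$ has a separable quotient. For weakly Lindel\"of determined spaces of any density we solve the problem with no hypothesis on $T$, $R$ or $E/X$: the subspace exists if and only if two cardinal inequalities hold, and we find all the possible densities of $X$ and $E/X$.
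\end{abstract}

\maketitle

\section{Introduction}

An operator $T:E\to F$ between Banach spaces has the \textbf{Kato property} if it is bounded below on no closed subspace of finite codimension. Kato \cite{Kato} showed that such an operator has arbitrarily small norm on suitable infinite-dimensional subspaces. More generally, following \cite{JLR}, we say that $T$ has the \textbf{Kato property for} a closed subspace $L\subset E$ if the induced operator
$$\widetilde T_L:E/L\to F/\overline{T(L)}$$
has the Kato property (see \cite[Proposition 2.3]{JLR} for equivalent formulations).

This property governs the existence of small subspaces of $E$ whose image under $T$ is still dense in $T(E)$. Smallness is measured against an \textbf{operator range} $R$, that is, the image of an operator from some Banach space into $E$. We write $\Rd(E)$ for the family of proper dense operator ranges in $E$. By a theorem of Saxon and Wilansky \cite{SW}, this family is nonempty exactly when $E$ has a separable quotient.

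The next statement collects the known results. Part (A) is due to Fonf, Lajara, Troyanski and Zanco \cite[Theorem 2.2]{FLTZ}. Parts (B) and (C) are the two main theorems of Jim\'enez-Sevilla, Lajara and Ruiz-Risue\~no \cite[Theorems 3.1 and 4.1]{JLR}.

\begin{thm}[\cite{FLTZ,JLR}]\label{th:old}
Let $T:E\to F$ have the Kato property for $L$, and let $R\subset E$ be an operator range with $\cod(L+R)=\infty$. In each of the following cases there is a closed subspace $E_1\supset L$ with $\overline{T(E_1)}=\overline{T(E)}$ and with the additional properties listed.
\begin{enumerate}
\item[(A)] If $E$ is separable and $R\cap L=\{0\}$: $\dim(E_1/L)=\infty$ and $E_1\cap R=\{0\}$.
\item[(B)] If $R$ is dense: $E/E_1$ is separable and $\cod(E_1+R)=\infty$.
\item[(C)] If $R$ is dense, $R\cap L=\{0\}$ and $(E/L)^*$ is weak$^*$-separable: $E/E_1$ is separable and infinite-dimensional, and $E_1\cap R=\{0\}$.
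\end{enumerate}
\end{thm}

Thus (B) reaches nonseparable spaces by giving up the disjointness in (A). Part (C) recovers it, under a hypothesis that fails whenever $E/L$ is a nonseparable reflexive space. Some restriction is unavoidable. Recall that a closed subspace $X$ is a \textbf{quasicomplement} of a closed subspace $Y$ if $X\cap Y=\{0\}$ and $X+Y$ is dense; it is a \textbf{proper} one if $X+Y$ is not closed. When $L=\{0\}$, $R=Y$ and $T$ is the quotient map onto $E/Y$, the conclusion of (A) provides a quasicomplement of $Y$. Lindenstrauss \cite{Lin} proved that $c_0(\Gamma)$ has none in $\ell_\infty(\Gamma)$ if $\Gamma$ is uncountable. Further obstructions appear in \cite{JL}.

In this paper we replace the sufficient conditions of Theorem \ref{th:old} by necessary and sufficient ones. Section 2 contains the facts on operator ranges that we need.

In Section 3 we work in an arbitrary Banach space and keep the requirement that $E/E_1$ be separable. Theorem \ref{th:main} characterizes when the conclusion of (B) holds, and when disjointness can be added to it. The range need not be dense, and the weak$^*$-separability of $(E/L)^*$ gives way to a condition on $R$ alone. One subspace serves countably many operators and finitely many ranges, and neither number can be increased (Example \ref{ex:sharp}). We deduce a description of the Banach spaces in which (A) holds for $L=\{0\}$ (Corollary \ref{cor:class}). We also show that the separable quotient assumed in \cite{JLR}, in the extensions of theorems of Johnson and Plichko, is necessary (Corollary \ref{cor:converse}).

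In Section 4 we drop the separability of $E/E_1$. Theorem \ref{th:wld} solves the problem completely in weakly Lindel\"of determined spaces, hence in all reflexive and all weakly compactly generated spaces. With the four cardinals defined there, a closed subspace $X$ with $X\cap R=\{0\}$ and $\overline{T(X)}=\overline{T(E)}$ exists if and only if
$$r(T)\le c(R)\qquad\text{and}\qquad s(R)\le\kappa(T).$$
The theorem also gives every possible pair of densities of $X$ and $E/X$. We do not obtain a criterion for arbitrary $E$ when $E/X$ is unrestricted. That problem includes the description of all quasicomplemented subspaces, and there the two inequalities are neither necessary nor sufficient (Remark \ref{rem:limits}).

Spaces are real, and operators are bounded and linear. Closed subspaces may have any dimension and codimension. The phrase ``has a separable quotient'' refers to an infinite-dimensional quotient. A closed subspace $M\subset E$ is \textbf{coseparable} if $E/M$ is separable, and $Q_M:E\to E/M$ is the quotient map. We write $B_E$ for the closed unit ball, $[D]$ for the closed linear span of $D$, and $D^\perp\subset E^*$, $D_\perp\subset E$ for the annihilators of subsets of $E$ and $E^*$, respectively. A linear subspace $R\subset E$ is \textbf{countably separated} in $E$ if $R\cap D_\perp=\{0\}$ for some countable $D\subset E^*$.

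\section{Operator ranges and the Kato property}

Operator ranges are preserved by finite sums and intersections, and by images and preimages under operators. We use the following standard facts of semi-Fredholm theory; see \cite[Section 16]{Mu} and \cite[Section 2.c]{LT}.

\begin{enumerate}
\item[(F1)] An operator $T$ fails the Kato property if and only if it has closed range and finite-dimensional kernel. In that case it maps closed subspaces onto closed subspaces.
\item[(F2)] An operator range of finite codimension is closed. Having a range of finite codimension is preserved by compact perturbations of the operator.
\item[(F3)] An operator $T$ has the Kato property if and only if the range of $T^*$ has infinite codimension. The range of an operator $A$ has infinite codimension if and only if $A^*$ has the Kato property.
\item[(F4)] If $T$ has the Kato property, then every closed subspace of finite codimension contains, for each $n$, an $n$-dimensional subspace $Z$ with $\|T|_Z\|\le1/n$. Conversely, if the domain of $T$ contains such subspaces $Z$ for infinitely many $n$, then $T$ has the Kato property.
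\end{enumerate}
By the Hahn--Banach theorem, for $T:E\to F$ and a closed subspace $X\subset E$,
\begin{equation}\label{eq:dual}
\overline{T(X)}=\overline{T(E)}\quad\Longleftrightarrow\quad X^\perp\cap T^*(F^*)=\{0\}.
\end{equation}

\begin{lem}\label{lem:meagre}
Let $A:G\to E$ have range of infinite codimension, and put $B=\overline{A(B_G)}$. Then $U+\spn B$ is meagre in $E$ for every finite-dimensional subspace $U\subset E$.
\end{lem}

\begin{proof}
This subspace is the union of the closed sets $n(B_U+B)$. Suppose that $B_U+B$ has an interior point. By the proof of the open mapping theorem, the operator $(u,y)\mapsto u+Ay$ maps $U\oplus G$ onto $E$, contrary to the hypothesis.
\end{proof}

The next construction is essentially that of Saxon and Wilansky \cite{SW}.

\begin{lem}\label{lem:sw}
Let $A:G\to E$ have range $R$ of infinite codimension. There is a sequence $\{h_n\}_n\subset E^*$ such that, for $M=\bigcap_n\ker h_n$, the operator $Q_MA$ is compact and $\cod(M+R)=\infty$. If $R$ is dense, then $M$ is coseparable.
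\end{lem}

\begin{proof}
Put $B=\overline{A(B_G)}$. We construct a biorthogonal system $\{v_n,h_n\}_n$ with $\|v_n\|=1$ and $\|A^*h_n\|\le2^{-n}$. Suppose the first $n-1$ pairs have been chosen, and let $U=[v_1,\dots,v_{n-1}]$. Since $E=U\oplus\bigcap_{i<n}\ker h_i$, Lemma \ref{lem:meagre} gives a unit vector $v_n\in\bigcap_{i<n}\ker h_i$ outside $U+\spn B$. The set $U+2^nB$ is closed, convex and symmetric, so there is $h_n\in E^*$ with $h_n(v_n)=1$ and $|h_n|\le1$ on that set. Then $h_n$ vanishes on $U$ and $\|A^*h_n\|\le2^{-n}$.

For $y\in G$ we have $Ay-\sum_nh_n(Ay)v_n\in M$. Hence $Q_MA=\sum_nA^*h_n\otimes Q_Mv_n$ is compact. As $E/M$ is infinite-dimensional, (F2) shows that $Q_M(R)$ has infinite codimension in it. Finally, $Q_M(R)$ is separable, and it is dense in $E/M$ if $R$ is dense in $E$.
\end{proof}

\begin{lem}\label{lem:dense}
Let $R\subset E$ be an operator range of infinite codimension. If $E/\overline R$ is separable or has a separable quotient, then $R$ is contained in a member of $\Rd(E)$.
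\end{lem}

\begin{proof}
In the first case, take a compact operator $K:\ell_1\to E$ such that $R+K(\ell_1)$ is dense. This operator range has infinite codimension by (F2). In the second case, $R$ lies in a coseparable subspace of infinite codimension, to which the first case applies.
\end{proof}

The last lemma of this section is a version, for countably many ranges, of a lemma of Fonf (stated in \cite[Lemma 4.2]{JLR}).

\begin{lem}\label{lem:indep}
Let $S_1,S_2,\dots$ be operator ranges of infinite codimension in a Banach space $X$, and let $D\subset X$ be countable. There is a sequence $\{w_n\}_n\subset X$ such that $\sum_n\|w_n\|\le1$, $D\subset[\{w_n\}_n]$ and
$$\sum_na_nw_n\notin\bigcup_kS_k\qquad\text{for every }a\in\ell_\infty\setminus\{0\}.$$
\end{lem}

\begin{proof}
Write $S_k=A_k(G_k)$ and $B_k=\overline{A_k(B_{G_k})}$. Let $\{d_n\}_n$ list each point of $D\cup\{0\}$ infinitely often. By Lemma \ref{lem:meagre} and Baire's theorem, we can successively choose vectors $u_n$ with $\|u_n-d_n\|<1/n$ and
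$$u_n\notin[u_1,\dots,u_{n-1}]+\spn B_k\qquad\text{for all }k.$$
Then $D\subset[\{u_n\}_n]$, and no nontrivial finite linear combination of the $u_n$ lies in any $\spn B_k$.

Each $w_n$ will be a positive multiple of $u_n$. Once $w_1,\dots,w_n$ are chosen, the compact set
$$K_n=\Big\{\sum_{i\le n}a_iw_i:\ \tfrac12\le\max_{i\le n}|a_i|\le1\Big\}$$
is at some distance $\eta_n>0$ from the closed set $C_n=n(B_1\cup\dots\cup B_n)$. We choose the multiples so that $\|w_n\|\le2^{-n}\min\{1,\eta_1,\dots,\eta_{n-1}\}$. Thus $\sum_{i>n}\|w_i\|<\eta_n$.

Let $\|a\|_\infty=1$. For all large $n$ we have $\sum_{i\le n}a_iw_i\in K_n$, and therefore $\sum_ia_iw_i\notin C_n$. On the other hand, each point of $\bigcup_kS_k$ belongs to $C_n$ for all large $n$.
\end{proof}

\section{The main result}

\begin{thm}\label{th:main}
Let $L$ be a closed subspace of a Banach space $E$, let $T_k:E\to F_k$ $(k\ge1)$ be operators, and let $R_1,\dots,R_m$ $(m\ge1)$ be operator ranges in $E$. Consider the following properties of a closed subspace $E_1\subset E$:
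\begin{enumerate}
\item[(a)] $L\subset E_1$ and $\dim(E_1/L)=\infty$;
\item[(b)] $E/E_1$ is separable;
\item[(c)] $\cod(E_1+R_j)=\infty$ for every $j$;
\item[(d)] $\overline{T_k(E_1)}=\overline{T_k(E)}$ for every $k$;
\item[(e)] $E_1\cap R_j=L\cap R_j$ for every $j$.
\end{enumerate}
A subspace with properties \textup{(a)--(d)} exists if and only if
\begin{enumerate}
\item[(i)] every $T_k$ has the Kato property for $L$, and
\item[(ii)] every $L+R_j$ is contained in some member of $\Rd(E)$.
\end{enumerate}
A subspace with properties \textup{(a)--(e)} exists if and only if, in addition,
\begin{enumerate}
\item[(iii)] every $Q_L(R_j)$ is countably separated in $E/L$.
\end{enumerate}
\end{thm}

The member of $\Rd(E)$ in (ii) may depend on $j$, so the sum of the ranges may well be all of $E$. The three parts of Theorem \ref{th:old} are special cases, and none of them is used in the proof. Indeed, (ii) follows from Lemma \ref{lem:dense} in case (A), while in cases (B) and (C) the range $L+R$ is itself proper and dense. Condition (iii) is automatic in cases (A) and (C).

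Since the ranges need not be dense, we may also take $L=\{0\}$, $R_1=Y$ and $T_k=Q_Y$, with $Y$ closed and infinite-dimensional. This gives the theorem of Lindenstrauss and Rosenthal \cite[Theorem 5.79]{HMVZ}: $Y$ is quasicomplemented if $Y^*$ is weak$^*$-separable and $E/Y$ has a separable quotient.

We obtain $E_1$ by moving a subspace with a nuclear perturbation of the identity. Such perturbations are used to achieve disjointness in \cite{JL} and \cite[Section 4]{JLR}. The new point is to apply Lemma \ref{lem:indep} in $E$ and in $E^*$ at the same time, so that one perturbation yields both disjointness and density.

\begin{prop}\label{prop:move}
Let $M\subset E$ be coseparable. For $j,k\ge1$, let $R_j\subset E$ be operator ranges with $\cod(M+R_j)=\infty$, and let $T_k:E\to F_k$ be operators such that $T_k|_M$ has the Kato property. Given a countable set $D\subset E^*$ and $0<\varepsilon<1$, there is a nuclear operator $N$ on $E$ with $\|N\|\le\varepsilon$ such that $E_1=(\Id+N)(M)$ satisfies, for all $j$ and $k$,
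$$E_1\cap R_j\subset D_\perp,\qquad\overline{T_k(E_1)}=\overline{T_k(E)},\qquad\cod(E_1+R_j)=\infty.$$
\end{prop}

\begin{proof}
The operator range $S_k=M^\perp+T_k^*(F_k^*)$ is the preimage of the range of $(T_k|_M)^*$ under the restriction map $E^*\to M^*$. By (F3), it has infinite codimension in $E^*$.

Apply Lemma \ref{lem:indep} in $E$ to the ranges $M+R_j$ and to a countable set with dense image in $E/M$. This gives a sequence $\{w_n\}_n$ for which $M+[\{w_n\}_n]$ is dense. Apply it again in $E^*$, to the ranges $S_k$ and the set $D$, to get a sequence $\{h_n\}_n$ with $D\subset[\{h_n\}_n]$. Define
$$Nx=\varepsilon\sum_nh_n(x)w_n,\qquad\text{so that}\qquad N^*f=\varepsilon\sum_nf(w_n)h_n.$$
Then $N$ is nuclear and $\|N\|\le\varepsilon$.

Let $x\in M$ and $x+Nx\in R_j$. Then $Nx\in M+R_j$, which forces $h_n(x)=0$ for all $n$. Hence $x+Nx=x\in D_\perp$.

Let $f\in E_1^\perp\cap T_k^*(F_k^*)$. Then $f+N^*f\in M^\perp$, so $N^*f\in S_k$, which forces $f(w_n)=0$ for all $n$. Hence $N^*f=0$ and $f\in M^\perp$. As $M+[\{w_n\}_n]$ is dense, $f=0$. The second assertion now follows from \eqref{eq:dual}.

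Finally, write $R_j=A_j(G_j)$. Then $E_1+R_j$ is the range of the operator $(x,y)\mapsto x+Nx+A_jy$ on $M\oplus G_j$. This is a compact perturbation of an operator with range $M+R_j$, so (F2) gives the third assertion.
\end{proof}

The following lemma supplies the Kato property of the restrictions $T_k|_M$.

\begin{lem}\label{lem:enlarge}
Let $M_0\subset E$ be a closed subspace. For $j,k\ge1$, let $R_j\subset E$ be operator ranges with $\cod(M_0+R_j)=\infty$, and let $T_k:E\to F_k$ have the Kato property. There is a closed subspace $M\supset M_0$ such that $\cod(M+R_j)=\infty$ and $T_k|_M$ has the Kato property, for all $j$ and $k$.
\end{lem}

\begin{proof}
Write $R_j=A_j(G_j)$. By (F3), for a closed subspace $W\subset E$ we have $\cod(W+R_j)=\infty$ if and only if $A_j^*|_{W^\perp}=(Q_WA_j)^*$ has the Kato property.

Let $\{i_n\}_n$ list every positive integer infinitely often. Using (F4), choose alternately $n$-dimensional subspaces
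$$Z_n\subset(V_1\cup\dots\cup V_{n-1})_\perp\qquad\text{and}\qquad V_n\subset M_0^\perp\cap(Z_1\cup\dots\cup Z_n)^\perp$$
such that $\|T_{i_n}|_{Z_n}\|\le1/n$ and $\|A_{i_n}^*|_{V_n}\|\le1/n$. Put $M=[M_0\cup\bigcup_nZ_n]$. Then $Z_n\subset M$ and $V_n\subset M^\perp$ for every $n$. By the converse part of (F4), all the operators $T_k|_M$ and $A_j^*|_{M^\perp}$ have the Kato property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
All the properties in the statement are unchanged if we replace $E$, $L$, $E_1$, $T_k$, $R_j$ by $E/L$, $\{0\}$, $E_1/L$, $(\widetilde{T_k})_L$, $Q_L(R_j)$. So we assume that $L=\{0\}$.

\smallskip
\textsc{Step 1.} \emph{The conditions are necessary.}
Let $E_1$ satisfy (a)--(d). If some $T_k$ fails the Kato property, then $T_k(E_1)$ is closed by (F1). Hence (d) gives $E=E_1+\ker T_k$, contradicting (c). This proves (i). By (b) and (c), Lemma \ref{lem:dense} applies to $E_1+R_j$, which proves (ii). By (b), $E_1=D_\perp$ for a countable set $D\subset E^*$, so (e) implies (iii).

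\smallskip
\textsc{Step 2.} \emph{If \textup{(ii)} holds, there is a coseparable subspace $M_0$ with $\cod(M_0+R_j)=\infty$ for $j=1,\dots,m$.}
In this step we may enlarge the ranges, so assume that $R_j=A_j(G_j)\in\Rd(E)$. These ranges have infinite codimension by (F2). Lemma \ref{lem:sw} gives coseparable subspaces $M_j$ such that $Q_{M_j}A_j$ is compact and $\cod(M_j+R_j)=\infty$. An intersection of coseparable subspaces need not be coseparable, so we proceed by induction, starting from $M_1$.

Suppose that $W$ is coseparable and $\cod(W+R_j)=\infty$ for $j<p$. If also $\cod(W+R_p)=\infty$, we keep $W$. Otherwise, the operator
$$W\oplus G_p\to E/M_p,\qquad(x,y)\mapsto Q_{M_p}x+Q_{M_p}A_py,$$
has range of finite codimension. Its second summand is compact, so $Q_{M_p}(W)$ is closed by (F2). Therefore $W/(W\cap M_p)$ is isomorphic to a subspace of $E/M_p$, and is separable. It follows that $W\cap M_p$ is coseparable, and this subspace works for all $j\le p$.

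\smallskip
\textsc{Step 3.} \emph{The conditions are sufficient.}
Assume (i) and (ii), and set $R_j=R_m$ for $j>m$. Enlarge $M_0$ to a subspace $M$ as in Lemma \ref{lem:enlarge}. Then $M$ is coseparable, and it is infinite-dimensional because $T_1|_M$ has the Kato property. Let $E_1$ be given by Proposition \ref{prop:move}. It satisfies (c) and (d), and also (a) and (b), since $\Id+N$ is an automorphism of $E$. If (iii) holds, choose the set $D$ in that proposition so that $R_j\cap D_\perp=\{0\}$ for all $j$. Then (e) holds as well.
\end{proof}

Even for a single dense range in a Hilbert space, condition (iii) is strictly weaker than the hypothesis of Theorem \ref{th:old}(C).

\begin{ex}\label{ex:hilbert}
Let $G=\ell_1([0,1])$, and let $q:G\to\ell_2([0,1])$ be a surjective operator. Define $J:G\to\ell_2$ by $Jy=\{2^{-n}\sum_ty(t)t^n\}_{n\ge0}$. By the Weierstrass theorem, $J$ is injective. Put
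$$R=\{(Jy,qy):y\in G\}\subset\ell_2\oplus_2\ell_2([0,1]),\qquad H=\overline R.$$
The coordinates of the first summand separate the points of $R$. The Hilbert space $H$ is nonseparable, so no sequence of functionals separates its points. Thus $R\in\Rd(H)$ is countably separated, although $H^*$ is not weak$^*$-separable.
\end{ex}

\begin{ex}\label{ex:sharp}
(1) \emph{Theorem \ref{th:main} fails for a sequence of ranges.} Let $E=\ell_\infty(\ell_2)$, which has weak$^*$-separable dual, and let $R_j=\{x\in E:x(j)\in\ell_1\}\in\Rd(E)$. Suppose that $X$ is a closed subspace with $X+R_j\ne E$ for all $j$. Then $x\mapsto x(j)$ does not map $X$ onto $\ell_2$, so its adjoint is not bounded below. Hence there are unit vectors $y_j\in\ell_2$ with
$$|\langle x(j),y_j\rangle|\le\|x\|/4\qquad(x\in X).$$
For $a\in\ell_\infty$ of norm one, put $u=\{a_jy_j\}_j$. If $x\in X$ and $\|u-x\|\le1/2$, then $|a_j|\le1/2+3/8$ for all $j$, which is impossible. So $E/X$ contains a copy of $\ell_\infty$ and is not separable.

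(2) \emph{It fails for $\aleph_1$ operators.} In $E=\ell_2(\omega_1\times\mathbb N)$, let $H_\alpha=\ell_2(\{\alpha\}\times\mathbb N)$. Each $Q_{H_\alpha}$ has the Kato property. A coseparable subspace $X$ contains some $H_\alpha$, and then $Q_{H_\alpha}(X)$ is dense only if $X=E$.
\end{ex}

As a first application, we find the exact scope of Theorem \ref{th:old}(A) for $L=\{0\}$.

\begin{cor}\label{cor:class}
For an infinite-dimensional Banach space $E$, the following are equivalent.
\begin{enumerate}
\item For every operator $T$ on $E$ with the Kato property and every operator range $R\subset E$ of infinite codimension, there is a closed subspace $X$ with $X\cap R=\{0\}$ and $\overline{T(X)}=\overline{T(E)}$.
\item $E^*$ is weak$^*$-separable, and every infinite-dimensional quotient of $E$ has a separable quotient.
\end{enumerate}
In that case $X$ can be chosen infinite-dimensional and coseparable.
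\end{cor}

\begin{proof}
Assume (2). Condition (ii) of Theorem \ref{th:main} holds by Lemma \ref{lem:dense}, and (iii) is clear. This gives (1) and the last assertion.

Assume (1), and let $W$ be a closed subspace of infinite codimension. To find a separable quotient of $E/W$ we may enlarge $W$, keeping its codimension infinite, and so suppose that $\dim W=\infty$. Pick $x\notin W$, and apply (1) to $T=Q_W$ and $R=W+[x]$. The operator range $Q_W(X)$ is dense in $E/W$. It does not contain $Q_Wx$, because $X\cap R=\{0\}$. By (F2) and Lemma \ref{lem:sw}, $E/W$ has a separable quotient.

In particular, $E$ has a coseparable subspace $M$ of infinite codimension. Apply (1) to $R=M$ and $T=Q_Z$, where $Z$ is a separable infinite-dimensional closed subspace. Then $X+Z$ is dense, so $X$ is coseparable. Since $X\cap M=\{0\}$, the space $E$ injects into the separable space $E/X\oplus E/M$. Hence $E^*$ is weak$^*$-separable.
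\end{proof}

The space $\ell_\infty$ satisfies (2). Indeed, by \cite{Ros70} each of its quotients is reflexive or contains a copy of $\ell_\infty$. Such a copy is complemented, and $\ell_2$ is a quotient of $\ell_\infty$ \cite{Ros69}.

Johnson \cite{Joh} proved assertion (2) below for weakly compactly generated spaces, and Plichko proved (3) for separable spaces (see \cite{JLR}). Both were derived from (1) in \cite[Corollaries 3.6 and 3.7]{JLR}. We show that no further extension is possible.

\begin{cor}\label{cor:converse}
For an infinite-dimensional Banach space $X$, the following are equivalent.
\begin{enumerate}
\item $X$ has a separable quotient.
\item Whenever $X$ is isomorphically embedded in a Banach space and $Y$ is a proper quasicomplement of $X$, there is a quasicomplement $X_1\subset X$ of $Y$ with $\dim(X/X_1)=\infty$.
\item For every injective operator $T:X\to F$ with nonclosed range, some infinite-dimensional weak$^*$-closed subspace of $X^*$ meets $T^*(F^*)$ only at $0$.
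\end{enumerate}
\end{cor}

\begin{proof}
For $(1)\Rightarrow(3)$, use Theorem \ref{th:main} with $L=R_1=\{0\}$, together with Lemma \ref{lem:dense} and \eqref{eq:dual}. For $(3)\Rightarrow(2)$, use \eqref{eq:dual} with $T=Q_Y|_X$.

Assume (2). Take a separable infinite-dimensional closed subspace $Z\subset X$ and a compact operator $K:X\to\ell_2$ that is injective on $Z$. Put $Tx=(Q_Zx,Kx)$ and $F=\overline{T(X)}$. The operator $T$ is injective and $T|_Z$ is compact, so $T(X)\ne F$.

Embed $X$ in $X\oplus F$ as the graph of $T$, and let $Y=X\oplus\{0\}$. For a closed subspace $X_1\subset X$, the sum of $Y$ and the graph of $T|_{X_1}$ is $X\oplus T(X_1)$. Thus $Y$ is a proper quasicomplement of the graph of $T$, and (2) gives a subspace $X_1$ of infinite codimension with $T(X_1)$ dense in $F$. Looking at first coordinates, we see that $X_1+Z$ is dense in $X$. Hence $X/X_1$ is separable.
\end{proof}

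\begin{rem}
A recent preprint of OpenAI \cite{OAI} (see also \cite{Arg}) constructs, under the continuum hypothesis, a Banach space of density $\aleph_1$ without a separable quotient. It concludes that the existence of such a space of density $\aleph_1$ is independent of ZFC. We use these results only in the present remark.

By Corollary \ref{cor:converse}, under the continuum hypothesis the theorems of Johnson and Plichko fail for general Banach spaces. Moreover, $\ell_1(\omega_1)$ has weak$^*$-separable dual, as the operator $J$ of Example \ref{ex:hilbert} shows, and its quotients are the Banach spaces of density at most $\aleph_1$. Hence assertion (1) of Corollary \ref{cor:class} for $E=\ell_1(\omega_1)$ is independent of ZFC.
\end{rem}

\section{Dense-range restrictions in weakly Lindel\"of determined spaces}

A Banach space $E$ is \textbf{weakly Lindel\"of determined} (WLD) if and only if it has a Markushevich basis $\{e_\gamma,e_\gamma^*\}_{\gamma\in\Gamma}$ such that
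$$\supp f=\{\gamma\in\Gamma:f(e_\gamma)\ne0\}$$
is countable for every $f\in E^*$; see \cite[Chapter 5]{HMVZ}. This is the only property of these spaces that we use. Every weakly compactly generated space is WLD.

Let $d(X)$ be the least cardinality of a linearly dense subset of a Banach space $X$. It is the dimension of $X$ when this is finite, and the density character otherwise. For a closed subspace $X\subset E$ we have $d(E)=d(X)+d(E/X)$. Given an operator $T:E\to F$ and an operator range $R\subset E$, define
\begin{align*}
r(T)&=d\big(\overline{T(E)}\big),\\
\kappa(T)&=\min\{d(E/W):T\text{ is bounded below on }W\},\\
c(R)&=\min\{d(E/W):W\subset R\},\\
s(R)&=\min\{|D|:D\subset E^*,\ R\cap D_\perp=\{0\}\},
\end{align*}
where $W$ runs over the closed subspaces of $E$, including $\{0\}$. The cardinal $\kappa(T)$ is infinite exactly when $T$ has the Kato property, and otherwise it equals $\dim\ker T$. The cardinal $c(R)$ is infinite exactly when $R$ has infinite codimension, and otherwise it equals $\cod R$.

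For the range of an operator on an infinite-dimensional Hilbert space $H$, the condition $c(R)=d(H)$ appears in the work of ter Elst and Sauter \cite{tES}. They show that it characterizes the existence of a unitary $U$ with $U(R)\cap R=\{0\}$.

\begin{thm}\label{th:wld}
Let $E$ be an infinite-dimensional WLD space, $T:E\to F$ an operator and $R\subset E$ an operator range. There is a closed subspace $X\subset E$ such that
\begin{equation}\label{eq:goal}
X\cap R=\{0\}\qquad\text{and}\qquad\overline{T(X)}=\overline{T(E)}
\end{equation}
if and only if $r(T)\le c(R)$ and $s(R)\le\kappa(T)$.

More precisely, let $\lambda$ and $\nu$ be cardinals. There is such a subspace with $d(X)=\lambda$ and $d(E/X)=\nu$ if and only if
\begin{equation}\label{eq:card}
r(T)\le\lambda\le c(R),\qquad s(R)\le\nu\le\kappa(T),\qquad\lambda+\nu=d(E).
\end{equation}
\end{thm}

To prescribe a subspace $L\subset X$, with $X\cap R=L\cap R$, apply the theorem to $\widetilde T_L$ and $Q_L(R)$. Only $E/L$ has to be WLD for this.

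We split $E$ by a long sequence of projections and solve the problem in each piece, as in the classical construction of quasicomplements in nonseparable spaces (see \cite[Chapter 5]{HMVZ}). The difficulty is that the projections cannot be expected to preserve $R$. For instance, no projection with separable range preserves the range $R$ of Example \ref{ex:hilbert} once its kernel meets $R$ only at $0$. We therefore attach to each piece the range formed by the leading terms of those vectors of $R$ that vanish on all the earlier pieces.

Fix a basis as above, and put $E_I=[e_\gamma:\gamma\in I]$ for $I\subset\Gamma$. This is a WLD space, with basis indexed by $I$, and $d(E_I)=|I|$. Every vector of $E$ lies in $E_I$ for some countable $I$. A closed subspace $W$ is the intersection of the kernels of $d(E/W)$ functionals. Taking the union of their supports, we get
\begin{equation}\label{eq:tail}
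E_{\Gamma\setminus K}\subset W\quad\text{for some }K\subset\Gamma\text{ with }|K|\le d(E/W)+\aleph_0.
\end{equation}
We say that $I$ \textbf{splits} $E$ if $E=E_I\oplus E_{\Gamma\setminus I}$, and then $P_I$ denotes the corresponding projection onto $E_I$. Note that $P_Ix=0$ if and only if $e_\gamma^*(x)=0$ for all $\gamma\in I$. If $I\subset J$ both split $E$, then $P_IP_J=P_JP_I=P_I$, and $J\setminus I$ splits $\ker P_I=E_{\Gamma\setminus I}$, the projection being the restriction of $P_J$.

The first lemma is the usual construction of projections in WLD spaces.

\begin{lem}\label{lem:proj}
Let $p$ be a continuous seminorm on $E$. There is a family $\mathcal A_p$ of subsets of $\Gamma$ with the following properties.
\begin{enumerate}
\item $\mathcal A_p$ contains $\emptyset$ and is closed under unions of chains.
\item Every $K\subset\Gamma$ is contained in some $I\in\mathcal A_p$ with $|I|\le|K|+\aleph_0$.
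\item Every $I\in\mathcal A_p$ splits $E$, and $p(P_Ix)\le p(x)$ for all $x\in E$.
\end{enumerate}
\end{lem}

\begin{proof}
For each $x$ in the rational span of the basis, choose $f_x,g_x\in E^*$ with
$$\|f_x\|\le1,\quad f_x(x)=\|x\|,\quad|g_x|\le p,\quad g_x(x)=p(x),$$
taking $f_0=g_0=0$. Let $\mathcal A_p$ consist of the sets $I$ that contain $\supp f_x\cup\supp g_x$ for every $x$ in the rational span of $\{e_\gamma:\gamma\in I\}$. Property (1) is clear, and (2) follows by adding the required supports in countably many rounds. For $I\in\mathcal A_p$, such an $x$, and $y\in E_{\Gamma\setminus I}$, we have
$$\|x\|=f_x(x+y)\le\|x+y\|\qquad\text{and}\qquad p(x)=g_x(x+y)\le p(x+y).$$
The inequalities $\|x\|\le\|x+y\|$ and $p(x)\le p(x+y)$ extend to all $x\in E_I$. Since $E_I+E_{\Gamma\setminus I}$ is dense, they give (3).
\end{proof}

We write $\mathcal A$ for the family corresponding to $p=0$. The next lemma transfers lower bounds for $c$ and $\kappa$ to pieces of smaller density.

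\begin{lem}\label{lem:reflect}
Let $\theta$ be an infinite cardinal with $\theta\le c(R)$ and $\theta\le\kappa(T)$. There is $I\subset\Gamma$ with $|I|\le\theta$ such that, for every $J\supset I$ that splits $E$,
$$c(P_J(R))\ge\theta\qquad\text{and}\qquad\kappa(T|_{E_J})\ge\theta,$$
where both cardinals are computed in $E_J$.
\end{lem}

\begin{proof}
Suppose first that $\theta=\aleph_0$. Take $\{h_n\}_n$ and $M$ as in Lemma \ref{lem:sw}. By (F4), $T$ has the Kato property on some separable closed subspace $Z$. Choose a countable set $I$ that contains every $\supp h_n$ and satisfies $Z\subset E_I$. If $J\supset I$ splits $E$, then $T|_{E_J}$ has the Kato property. Moreover $\ker P_J\subset M$, so $R+\ker P_J$ has infinite codimension in $E$. Equivalently, $P_J(R)$ has infinite codimension in $E_J$.

Now let $\theta$ be uncountable. We build an increasing chain $\{I_\xi\}_{\xi<\theta}$ in $\mathcal A$ with $|I_\xi|\le|\xi|+\aleph_0$, starting from $\emptyset$ and taking unions at limit ordinals. Given $I_\xi$, put $H_\xi=\ker P_{I_\xi}$. Every closed subspace $W$ of finite codimension in $H_\xi$ satisfies $d(E/W)<\theta$. Hence $T|_{H_\xi}$ has the Kato property and, by (F2), $R\cap H_\xi$ has infinite codimension in $H_\xi$. Apply the countable case in $H_\xi$ to this operator and this range. Choose $I_{\xi+1}\in\mathcal A$, of cardinality at most $|\xi|+\aleph_0$, containing $I_\xi$ and the resulting countable set. With $D_\xi=I_{\xi+1}\setminus I_\xi$, we then have
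\begin{equation}\label{eq:block}
T\text{ is not bounded below on }E_{D_\xi},\qquad P_{I_{\xi+1}}(R\cap H_\xi)\ne E_{D_\xi}.
\end{equation}

Put $I=\bigcup_{\xi<\theta}I_\xi$. Let $J\supset I$ split $E$, and let $W\subset E_J$ be a closed subspace with $d(E_J/W)<\theta$. By \eqref{eq:tail}, applied in $E_J$, we have $E_{J\setminus K}\subset W$ for some $K$ with $|K|<\theta$. One of the $\theta$ disjoint sets $D_\xi$ misses $K$, and then $E_{D_\xi}\subset W$. So $T$ is not bounded below on $W$.

It remains to see that $W\not\subset P_J(R)$. Otherwise every $v\in E_{D_\xi}$ has the form $P_Jx$ with $x\in R$. Then $P_{I_\xi}x=P_{I_\xi}v=0$ and $P_{I_{\xi+1}}x=v$. Thus $v\in P_{I_{\xi+1}}(R\cap H_\xi)$ for every $v\in E_{D_\xi}$, contradicting \eqref{eq:block}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:wld}]
If $T$ is bounded below on $W$, then $d(W)\le r(T)$. Hence $r(T)+\kappa(T)=d(E)$. The first assertion therefore follows from the second, with $\lambda=r(T)$ and $\nu=\kappa(T)$ for the sufficiency. We prove the second assertion in four steps.

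\smallskip
\textsc{Step 1.} \emph{The conditions \eqref{eq:card} are necessary.}
Let $X$ satisfy \eqref{eq:goal}, with $d(X)=\lambda$ and $d(E/X)=\nu$. Clearly $\lambda+\nu=d(E)$ and $r(T)\le\lambda$. Since $X$ is the intersection of the kernels of $\nu$ functionals, $s(R)\le\nu$.

The inequality $\lambda\le c(R)$ is clear if $c(R)$ is finite. Otherwise, use \eqref{eq:tail} and Lemma \ref{lem:proj}, with $p=\dist(\cdot,X)$, to find $I\in\mathcal A_p$ such that $|I|\le c(R)$ and $\ker P_I\subset R$. Then $P_I(X)\subset X$, so $x-P_Ix\in X\cap R=\{0\}$ for every $x\in X$. Thus $X\subset E_I$, and $\lambda\le c(R)$.

If $\kappa(T)$ is finite, then $X+\ker T=E$ by (F1), so $\nu\le\kappa(T)$. Otherwise, take $p(x)=\|Tx\|$, and find in the same way $I\in\mathcal A_p$ such that $|I|\le\kappa(T)$ and $T$ is bounded below on $\ker P_I$. For some constant $C$ and all $u\in E$,
$$\dist(u,E_I)\le\|u-P_Iu\|\le C\|T(u-P_Iu)\|\le2C\|Tu\|.$$
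Given $y\in E$, apply this to $u=y-x$, where $x\in X$ and $\|T(y-x)\|$ is small. We see that $X+E_I$ is dense in $E$. Hence $\nu\le|I|\le\kappa(T)$.

\smallskip
\textsc{Step 2.} \emph{If $c(R)=\kappa(T)=d(E)=\mu$, there is a closed subspace $X$ satisfying \eqref{eq:goal} with $d(X)=d(E/X)=\mu$.}
We use induction on the infinite cardinal $\mu$, for all WLD spaces at once. The case $\mu=\aleph_0$ follows from Theorem \ref{th:main} and Lemma \ref{lem:dense}.

Let $\mu$ be uncountable, and write $\Gamma=\{\gamma_\alpha:\alpha<\mu\}$. We build an increasing chain $\{I_\alpha\}_{\alpha<\mu}$ in $\mathcal A$ with $|I_\alpha|\le|\alpha|+\aleph_0$, starting from $\emptyset$ and taking unions at limit ordinals. Write
$$P_\alpha=P_{I_\alpha},\qquad H_\alpha=\ker P_\alpha,\qquad D_\alpha=I_{\alpha+1}\setminus I_\alpha.$$
Given $I_\alpha$, put $\theta=|\alpha|+\aleph_0<\mu$. Since $d(E/H_\alpha)\le\theta$, both $c(R\cap H_\alpha)$ and $\kappa(T|_{H_\alpha})$, computed in $H_\alpha$, equal $\mu$. Apply Lemma \ref{lem:reflect} in $H_\alpha$ with the cardinal $\theta$. Choose $I_{\alpha+1}\in\mathcal A$, of cardinality at most $\theta$, containing the resulting set and $I_\alpha\cup\{\gamma_\alpha\}$. The operator range
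$$R_\alpha=P_{\alpha+1}(R\cap H_\alpha)\subset E_{D_\alpha}$$
then satisfies $c(R_\alpha)=\kappa(T|_{E_{D_\alpha}})=d(E_{D_\alpha})=\theta$. By the inductive hypothesis, there is a nonzero proper closed subspace $X_\alpha$ of $E_{D_\alpha}$ with
$$X_\alpha\cap R_\alpha=\{0\}\qquad\text{and}\qquad\overline{T(X_\alpha)}=\overline{T(E_{D_\alpha})}.$$

Put $X=[\bigcup_{\alpha<\mu}X_\alpha]$. The sets $D_\alpha$ partition $\Gamma$, so $\overline{T(X)}$ contains every $Te_\gamma$ and equals $\overline{T(E)}$. The projection $P_{\alpha+1}-P_\alpha$ fixes $X_\alpha$ and annihilates $X_\beta$ for $\beta\ne\alpha$. Therefore
\begin{equation}\label{eq:piece}
(P_{\alpha+1}-P_\alpha)(X)=X_\alpha.
\end{equation}
Suppose that $0\ne x\in X\cap R$. Let $\alpha$ be the least ordinal such that $e_\gamma^*(x)\ne0$ for some $\gamma\in D_\alpha$. Then $x\in R\cap H_\alpha$, and
$$0\ne P_{\alpha+1}x=(P_{\alpha+1}-P_\alpha)x\in R_\alpha\cap X_\alpha,$$
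which is impossible. Thus $X$ satisfies \eqref{eq:goal}.

If $d(X)<\mu$, then $X\subset E_K$ for some $K$ with $|K|<\mu$. Some $D_\alpha$ misses $K$, and \eqref{eq:piece} gives $X_\alpha=\{0\}$, a contradiction. If $d(E/X)<\mu$, then by \eqref{eq:tail} $X$ contains some $E_{D_\alpha}$. Now \eqref{eq:piece} gives $X_\alpha=E_{D_\alpha}$, again a contradiction.

\smallskip
\textsc{Step 3.} \emph{The conditions \eqref{eq:card} are sufficient if $\lambda$ and $\nu$ are infinite.}
Put $\theta=\min\{\lambda,\nu\}$, and note that $\max\{\lambda,\nu\}=d(E)$. Let $I$ be given by Lemma \ref{lem:reflect}. For any $J\in\mathcal A$ with $I\subset J$ and $|J|\le\theta$, Step 2 provides a closed subspace $X_0\subset E_J$ with
$$X_0\cap P_J(R)=\{0\},\qquad\overline{T(X_0)}=\overline{T(E_J)},\qquad d(X_0)=d(E_J/X_0)=\theta.$$

Suppose that $\lambda\le\nu$. As $r(T)\le\theta$, we can choose $J$ so that $T(E_J)$ is dense in $T(E)$. Take $X=X_0$. Then $X\cap R\subset X_0\cap P_J(R)=\{0\}$, so \eqref{eq:goal} holds. Also $d(X)=\lambda\le d(E/X)$, whence $d(E/X)=d(E)=\nu$.

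Suppose that $\nu<\lambda$. As $s(R)\le\theta$, we can choose $J$ to contain the supports of a family of functionals separating the points of $R$. Then $R\cap\ker P_J=\{0\}$. Take $X=X_0\oplus\ker P_J$, so that $T(X)$ is dense in $T(E)$. If $x\in X\cap R$, then $P_Jx\in X_0\cap P_J(R)=\{0\}$, and hence $x=0$. Finally, $E/X$ is isomorphic to $E_J/X_0$, so $d(E/X)=\nu$ and $d(X)=d(E)=\lambda$.

\smallskip
\textsc{Step 4.} \emph{The conditions \eqref{eq:card} are sufficient if $\lambda$ or $\nu$ is finite.}
If $\lambda$ is finite, then $\dim T(E)\le\lambda\le\cod R$. Choose $\lambda$ vectors whose images span $T(E)$; this property survives small perturbations. A proper linear subspace has empty interior, so we can perturb the vectors one at a time to obtain $x_i\notin R+[x_1,\dots,x_{i-1}]$ for $i\le\lambda$. Then $X=[x_1,\dots,x_\lambda]$ is as required.

If $\nu$ is finite, then $\dim R\le\nu$. Also $\cod T^*(F^*)\ge\nu$: this follows from (F3) if $T$ has the Kato property, and from $T^*(F^*)=(\ker T)^\perp$ if it does not. Apply the preceding argument to the restriction map $E^*\to R^*$ and the subspace $T^*(F^*)$. We get a $\nu$-dimensional subspace $V\subset E^*$ that separates the points of $R$ and meets $T^*(F^*)$ only at $0$. By \eqref{eq:dual}, $X=V_\perp$ is as required.
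\end{proof}

The cases $T=0$ and $R=\{0\}$ give, in WLD spaces, the optimal forms of two results recalled in \cite{JLR}. Plichko proved that every proper dense operator range meets some closed infinite-dimensional subspace only at $0$. Johnson's theorem produces a smaller quasicomplement of infinite codimension. In both we can now replace ``infinite'' by the exact cardinal.

\begin{cor}
Let $R$ be an operator range in an infinite-dimensional WLD space $E$. There is a closed subspace $X$ with $X\cap R=\{0\}$ and $d(X)=\lambda$ if and only if $\lambda\le c(R)$.
\end{cor}

\begin{proof}
Apply Theorem \ref{th:wld} to $T=0$, for which $r(T)=0$ and $\kappa(T)=d(E)$. For the existence, take $\nu=d(E)$.
\end{proof}

\begin{cor}
Let $X$ be a proper quasicomplement of $Y$ in some Banach space, and suppose that $X$ is WLD. There is a quasicomplement $X_1\subset X$ of $Y$ with $d(X/X_1)=\nu$ if and only if
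$$\nu\le\min\{d(X/W):W\subset X\text{ is a closed subspace and }W+Y\text{ is closed}\}.$$
\end{cor}

\begin{proof}
The minimum is $\kappa(Q_Y|_X)$. Apply Theorem \ref{th:wld} in $X$ to $T=Q_Y|_X$ and $R=\{0\}$. For the existence, take $\lambda=d(X)$.
\end{proof}

The next result extends \cite[Corollary 2.3]{FLTZ} to WLD spaces of any density. For $R=Y$ it reduces to the known fact that all their closed subspaces are quasicomplemented.

\begin{cor}
Let $Y$ be a closed subspace of an infinite-dimensional WLD space $E$, and let $R\supset Y$ be an operator range. Then $Y$ has a quasicomplement $X$ with $X\cap R=\{0\}$ if and only if $d(E/Y)\le c(R)$ and $s(R)\le d(Y)$.
\end{cor}

\begin{proof}
Since $r(Q_Y)=d(E/Y)$, it suffices to check that $\kappa(Q_Y)=d(Y)$. This is clear if $Y$ is finite-dimensional. Otherwise $Y\subset E_I$ for some $I\in\mathcal A$ with $|I|\le d(Y)$. The map $Q_Y$ is bounded below on $\ker P_I$, so $\kappa(Q_Y)\le d(Y)$. Conversely, if $Q_Y$ is bounded below on $W$, then $Y\cap W=\{0\}$. Theorem \ref{th:wld}, applied to the zero operator and the range $W$, gives $d(Y)\le c(W)\le d(E/W)$.
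\end{proof}

\begin{rem}\label{rem:limits}
Neither implication in the first assertion of Theorem \ref{th:wld} holds in all Banach spaces.

For any closed subspace $Y$ of any Banach space, $r(Q_Y)=c(Y)$ and $s(Y)\le\kappa(Q_Y)$. So the pair $T=Q_Y$, $R=Y$ always satisfies both inequalities. By \cite{Lin}, \eqref{eq:goal} has no solution for $Y=c_0(\Gamma)\subset\ell_\infty(\Gamma)$ with $\Gamma$ uncountable.

In the other direction, let $E=\ell_\infty$ and $T=Q_{c_0}$, and let $R$ be a coseparable subspace of infinite codimension. Then $r(T)=2^{\aleph_0}>\aleph_0=c(R)$, yet \eqref{eq:goal} has a solution by Corollary \ref{cor:class}.
\end{rem}

\end{document}
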